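# On translating solitons of the mean curvature flow with two ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected embedded translating soliton in $\mathbb R^3$ with two paraboloidal ends is a translating catenoid, whatever its genus, once the vertical distance between the ends exceeds a universal constant. We also show that the corresponding statement for immersed surfaces is false.

## 1. Introduction

A surface $M\subset\mathbb R^3$ is a *translating soliton*, or *translator*, if its mean curvature vector satisfies
$$\vec H=e_3^\perp. \tag{1.1}$$
The surfaces $M+te_3$ then move by mean curvature. We use coordinates $(x,y,z)$ and $(r,\theta,z)$. As Ilmanen [Il] observed, translators are the critical points of the weighted area $\int e^z$.

The complete translators of revolution are the *translating paraboloid* $z=b(r)$, also called the bowl, and a one-parameter family of annuli, the *translating catenoids* [AW, CSS]. We call an end *paraboloidal* if it is the graph of a function $u$ over the exterior of a disc, and $u(X)-b(|X-X_0|)$ tends in $C^1$ to a constant as $|X|\to\infty$. Two disjoint paraboloidal ends have the same axis, since otherwise the difference of the graphs changes sign. The difference $h\ge0$ of their constants is the *gap*.

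Martín, Savas-Halilaj and Smoczyk [MSS] proved that an embedded translator with one paraboloidal end is the bowl, and Hershkovits [He] weakened the asymptotic hypothesis. With three such ends there are embedded examples of positive genus, due to Dávila, del Pino and Nguyen [DPN] and to Smith [Sm].

For minimal surfaces the case of two ends is Schoen's theorem [Sch]: a complete connected minimal immersion of finite total curvature with two embedded ends is a catenoid. His reflection argument does not carry over. Horizontal reflections do not preserve (1.1), and vertical planes cannot be started on a pair of nested paraboloids. To our knowledge, the following is the first uniqueness theorem for translating catenoids that assumes no symmetry.

**Theorem A.** *There is a constant $h_0$ with the following property. Let $M\subset\mathbb R^3$ be a connected, properly embedded translator with exactly two ends, both paraboloidal. If the gap is at least $h_0$, then $M$ is a translating catenoid.*

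Nothing is assumed about the genus, curvature or index of $M$. The theorem is therefore also a topological obstruction: such a surface has no handles. The constant $h_0$ comes from a compactness argument. We do not settle the case of gaps below $h_0$.

Section 2 collects formulas, and Section 3 contains two characterizations of the grim reaper cylinder. In Section 4 we show that $M$ is an annulus resembling a grim reaper bent around a large circle. Small handles, in any number, are excluded by an exact integral identity and an isoperimetric argument. In Section 5 we show that the height $f(\theta)$ of the fold satisfies, in the limit,
$$f''+\tfrac12f'^2+f=0. \tag{1.2}$$
With $U=e^{f/2}$ this becomes $U''+U\log U=0$, the Euler–Lagrange equation of the sharp logarithmic Sobolev inequality on the circle (see [EY]). Its only $2\pi$-periodic solution is $f=0$. This solution is degenerate, so the proof has to be carried to third order.

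The degeneracy is present for every gap. In the last section we use it to show that Schoen's theorem, in its original immersed form, fails for translators.

**Theorem B.** *Every translating catenoid belongs to a smooth family $\Sigma_t$ of properly immersed translating annuli with two embedded paraboloidal ends, such that $\Sigma_t$ is not a surface of revolution for small $t\neq0$.*

## 2. Translating solitons

### 2.1. Local formulas

Let $\nu$ be a unit normal of a translator $M$. We write $\nabla,\operatorname{div},\Delta$ for the operators of $M$ and $D$ for the ambient derivative. For an ambient vector field $X$ and function $g$, equation (1.1) gives
$$e^{-z}\operatorname{div}(e^zX^\top)=\operatorname{div}_MX+\langle X,e_3\rangle,\qquad \mathcal Lg:=\Delta g+\langle\nabla z,\nabla g\rangle=\operatorname{tr}_MD^2g+\partial_zg. \tag{2.1}$$
Also $\Delta x=\nu_1\nu_3$ and $\Delta z=\nu_3^2$. Integrating $\mathcal Lz=1$ against $e^zg^2$ yields, for compactly supported $g$,
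$$\int_Me^zg^2\le4\int_Me^z|\nabla g|^2. \tag{2.2}$$

Put $p=b'$, $W=\sqrt{1+p^2}$, $S=p/W$ and $a=1-p/r$. The equation of the bowl is $p'=aW^2$. One has $p=r-1/r+O(r^{-3})$ [CSS], so $p'\to1$, and the derivatives of $p$ are bounded. Moreover,
$$0<a\le\tfrac12,\qquad aW\le1. \tag{2.3}$$
Indeed, $a>0$ by convexity, and $p>r/2$ for $r>0$ because $p'>1/2$ wherever $p\le r/2$. At a first point with $aW=1$ we would thus have $W>2$ and $(aW)'=(W-1)(2-W)/p<0$, which is impossible.

Define
$$s=z-b(r),\qquad m=e^zrS,\qquad \mathbf n=\frac{e_3-pe_r}{W},\qquad \mathbf t=\frac{e_r+pe_3}{W}.$$
Then $Ds=W\mathbf n$ and $Dm=e^zr\,\mathbf t$. The level sets $B_c=\{s=c\}$ are bowls. Let $\nu_n,\nu_t,\nu_\theta$ be the components of $\nu$ in the frame $\mathbf n,\mathbf t,e_\theta$, and put $\zeta^2=1-\nu_n^2$.

**Lemma 2.1.** *On every translator the following hold.*

(a) *$|\nabla s|=W\zeta$ and $\mathcal Ls=p'(\nu_r^2-S^2)+(p/r)\nu_\theta^2$. In particular $|\mathcal Ls|\le C|\nabla s|/W$.*

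(b) *The field $J=e^zW^{-2}\nabla s$ satisfies $\operatorname{div}J=e^zQ$, where*
$$Q=a(\nu_t^2+S^2\nu_\theta^2)+(1-a)W^{-2}\nu_\theta^2,\qquad 0\le Q\le C\zeta^2/W^2.$$

(c) *For $X=\chi(m)S\,\mathbf t$ one has $\operatorname{div}_MX+\langle X,e_3\rangle=\chi(1-Q)+m\chi'(1-\nu_t^2)$.*

*Proof.* Part (a) follows from (2.1) and $\nu_r=-S\nu_n+\nu_t/W$. For (b), note that $\langle\nabla r,\nabla s\rangle=-W(S+\nu_r\nu_n)$. Hence
$$W^{-2}\mathcal Ls+\langle\nabla W^{-2},\nabla s\rangle=a\big((\nu_r+S\nu_n)^2+S^2\zeta^2\big)+(1-a)W^{-2}\nu_\theta^2=Q.$$
Part (c) follows from (b), (2.1) and $S\mathbf t=e_3-W^{-2}Ds$. ∎

### 2.2. Examples

(a) The *grim reaper cylinder* is the graph $z=-\log\cos x$ over $|x|<\pi/2$. By [SX, HIMW], a complete translating graph in $\mathbb R^3$ is a bowl, a grim reaper cylinder, a tilted grim reaper or a $\Delta$-wing. The last two are graphs over strips, and their height is unbounded above along the middle line of the strip.

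(b) The profile of a translating catenoid, parametrized by arclength $\sigma$, satisfies
$$\dot r=\cos\alpha,\qquad \dot z=\sin\alpha,\qquad \dot\alpha=\cos\alpha-r^{-1}\sin\alpha.$$
Both ends are paraboloidal, and the gap depends continuously on the neck radius; see [CSS, Lemmas 2.1 and 2.3]. As the neck radius tends to infinity, the profile near its lowest point converges to a grim reaper, so the gap tends to infinity. Hence every large number is the gap of some catenoid.

**Lemma 2.2.** *On a translating catenoid, $e^{-z}r^{-1}\cos\theta$ and $e^{-z}r^{-1}\sin\theta$ lie in the kernel of the Jacobi operator $L=\mathcal L+|A|^2$.*

*Proof.* Let $\omega=z+\log r$. The profile equations give $\ddot\omega=\dot\alpha^2-r^{-2}\cos^2\alpha=|A|^2-r^{-2}$. Thus
$$L(\phi(\sigma)\cos\theta)=\frac{d}{d\sigma}(\dot\phi+\dot\omega\phi)\cos\theta,$$
which vanishes for $\phi=e^{-\omega}$. ∎

### 2.3. The tangency principle

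Translators are real analytic, and two connected ones that touch from one side coincide [MSS, §2.3]. From now until Section 6, $M$ is connected and properly embedded, with exactly two ends, asymptotic to $B_0$ and $B_h$. By the tangency principle, $0<s<h$ on $M$. We write $B=B_{h/2}$ for the middle bowl.

By Huisken's monotonicity formula [Hu], the Gaussian area
$$\Theta(P,\tau)=\frac1{4\pi\tau}\int_M e^{-|X-P-\tau e_3|^2/4\tau}$$
is nondecreasing in $\tau$. Its limit is twice the Gaussian area of the shrinking cylinder. So the area of $M$ in any ball of radius $\rho$ is at most $C\rho^2$, with $C$ universal. The area is at least $c\rho^2$ if $\rho\le1$ and the centre lies on $M$.

**Lemma 2.3.** *Suppose that $M\cap B\subset\{z\le f(\theta)\}$. On $\{z\ge f,\ 0\le s\le h\}$, suppose that $r$ is sufficiently large and that $|Df|$ and $|D^2f|$ are sufficiently small. Let $M^-$ and $M^+$ be the parts of $M\cap\{z>f\}$ where $s<h/2$ and $s>h/2$. Then*
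$$s\le\tfrac h2e^{-3(z-f)/4}\ \text{ on }M^-,\qquad h-s\le\tfrac h2e^{-3(z-f)/4}\ \text{ on }M^+.$$
*Suppose also that $h/r\le\Lambda$ in this region and that $r$ is large in terms of $\Lambda$. Then there is $\ell=\ell(\Lambda)$ such that, above $z=f+\ell$, the surfaces $M^-$ and $M^+$ are normal graphs over $B_0$ and $B_h$. Their local $C^k$ norms are at most $C_ke^{-3(z-f)/4}$.*

*Proof.* The function $v=\frac h2e^{-3(z-f)/4}$ satisfies $\mathcal Lv\le-v/8$ and $|\nabla v|\le v$. On $M^-$, the difference $s-v$ is nonpositive on the boundary and tends to $0$ at infinity. At a positive maximum, Lemma 2.1(a) would give $0\ge\mathcal L(s-v)\ge(\frac18-\frac CW)v>0$. This proves the first bound, and the second is proved in the same way.

Thus $M^-$ lies within distance $C\Lambda e^{-3(z-f)/4}$ of $B_0$. By compactness and the constancy theorem, its area ratio in unit balls centred on $B_0\cap\{z>f+\ell\}$ is close to an integer when $\ell$ is large. The ratio is continuous in the centre, so the integer is its value at infinity, namely one. Allard's theorem [Al] and elliptic estimates finish the proof. The same argument applies to $M^+$. ∎

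## 3. Translators in a slab

Call a varifold $V$ *admissible* if it is a limit of properly embedded translators, is supported in a slab $\{|x|\le\delta/2\}$, and has all Gaussian areas at most $2$. Limits of vertical and $y$-translates of $V$ are again admissible.

The two propositions below have close relatives. Gama, Martín and Møller [GMM] classify translators in a slab with finite genus and entropy below three; see also [Ent]. Impera, Møller and Rimoldi [IMR] characterize the grim reaper cylinder by parabolicity, among finite entropy translators of width $\pi$ that are bounded below. We have neither a genus bound nor a lower height bound, and we give direct proofs.

**Lemma 3.1.** *An admissible $V$ is empty, or a plane of multiplicity two, or a smooth embedded surface of multiplicity one. In the last case the convergence to $V$ is smooth.*

*Proof.* If the density at some point $P$ is $2$, equality holds in the monotonicity formula. Then $V$ is a cone with vertex $P$. Lying in a slab, it is a double plane.

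Otherwise all densities are below $2$. By White's theorem [Wh], limits of smooth surfaces without boundary and with bounded mean curvature have no boundary modulo $2$. So the tangent cones of $V$ have no triple junctions, and they are planes of multiplicity one. Allard's theorem applies. ∎

**Proposition 3.2.** *Let $V$ be admissible. Suppose that for $z\ge\ell$ it consists of two graphs $x=\pm(\delta/2-v_\pm)$, where $v_\pm$ and their derivatives are $O(e^{-3z/4})$ uniformly in $y$. Suppose that $V\cap\{x=0\}$ is nonempty and bounded above. Then $\delta=\pi$ and $V$ is a grim reaper cylinder.*

*Proof.* We reflect in horizontal planes. As in [GNN], the error caused by the weight has a favourable sign.

Let $\mathcal F$ be the closure of the set of $y$-translates of $V$. By Lemma 3.1, it is a smoothly compact family of embedded surfaces. By monotonicity, every component of a member reaches $\{z>\ell\}$, and a component containing only one of the two graphs is a plane. So each member is either the pair of planes $x=\pm\delta/2$ or is connected. Let $\Omega$ be the closed region that it bounds between the graphs, and let $\nu$ point out of $\Omega$.

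Call $(P,P')$ a *bad pair* if $P\in\Omega$ and $P'=P+te_3\notin\Omega$ with $t>0$. Its *level* is the mean of the two heights. Suppose that bad pairs exist. Let $\lambda_0\le\infty$ be the supremum of their levels over all members.

Call $P'$ *flat* if, in the box around $P'$ with half-sides $\delta/4,1,1$, the surface is a graph $x=w(y,z)$ with $|Dw|\le1$ and $|w-x(P')|\le\delta/8$.

**Step 1.** *There is $\lambda<\lambda_0$ such that $P'$ is flat in every bad pair of level at least $\lambda$.*

This is clear if $\lambda_0=\infty$. Otherwise, take bad pairs with levels tending to $\lambda_0$ and with $P'$ not flat. Their heights are bounded. After $y$-translations they converge to points $P,P'$ for some member $V'$. This member is connected, since otherwise the approximating points would be flat.

There are no bad pairs above the level $\lambda_0$. Hence $\nu_3\le0$ on $V'\cap\{z\ge\lambda_0\}$, and the mirror image of $\Omega\cap\{z\ge\lambda_0\}$ in the plane $z=\lambda_0$ contains $\Omega\cap\{z\le\lambda_0\}$. With $H=\operatorname{div}_M\nu$, the translator equation reads $H+\nu_3=0$. The reflected surface satisfies $H^*+\nu_3^*=2\nu_3^*\ge0$.

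If $P\ne P'$, the reflected surface touches $V'$ at the interior point $P$. If $P=P'$, then $\nu_3(P)=0$, and the two surfaces are tangent at a boundary point. The strong maximum principle or Hopf's lemma shows that they coincide near $P$. Then $\nu_3=0$ on an open set, so $V'$ is a plane. This is a contradiction.

**Step 2.** Let $d>0$ be the supremum of $|x(P')-w(y(P'),z(P'))|$ over all bad pairs of level at least $\lambda$. Since $v_\pm\to0$, the supremum is attained by a pair $(P,P')$ for some connected member $V'$. Let $\lambda'$ be its level, and assume without loss of generality that $x(P')>w$.

By maximality $P\in V'$. Near $P$, the region $\Omega$ lies in $\{x\le w(y,2\lambda'-z)+d\}$. So $V'$ is a graph $x=w_1(y,z)$ there, and locally
$$w_1(y,z)-w(y,z')\le d\qquad\text{whenever }z+z'\ge2\lambda',$$
with equality at $(P,P')$. Increasing $z'$ shows that $w_z(P')\ge0$.

Both graphs solve $a^{ij}(Dw)w_{ij}+w_z=0$, where $a^{ij}(\xi)=\delta_{ij}-\xi_i\xi_j/(1+|\xi|^2)$. At the maximum of $w_1(y,z)-w(y,2\lambda'-z)$, the equations give $2w_z(P')\le0$. Hence $w_z(P')=\partial_zw_1(P)=0$.

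Consequently $w_1(y,z)-w(y,z+t)$ has a maximum over $\{z\ge z(P)\}$ at $P$, with vanishing gradient. By Hopf's lemma it is identically $d$. Then $V'$ is invariant under translation by $de_1-te_3$, which is impossible in a slab.

**Step 3.** There are therefore no bad pairs, and $\nu_3\le0$ on $V$. The surface $V$ is connected, because it meets $\{x=0\}$. The Jacobi field $\nu_3$ is then strictly negative, so $V$ is a complete graph over $|x|<\delta/2$. Its height is bounded above along $x=0$. The classification in §2.2(a) completes the proof. ∎

**Proposition 3.3.** *Let $V$ be admissible with $\delta=\pi$. If $V$ misses a closed ball of radius $6$ centred on $\{x=0\}$, then $V$ is empty or a grim reaper cylinder $z=c-\log\cos x$.*

*Proof.* The support of $V$ contains no plane. So $V$ is smooth and lies in the open slab.

**Step 1.** *A lower height bound.* Write $Y=(y,z)$. For $t\ge4$ put
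$$k=1-\frac1t,\quad g_t(x)=-\frac1k\log\cos kx,\quad Y_t=(0,-t-9\log t),\quad \Psi_t=|Y-Y_t|-g_t(x)-t.$$
Within the slab, $\{\Psi_4\le0\}$ lies in the ball of radius $6$ about $(0,Y_4)$. After a translation, we may assume that $\Psi_4>0$ on $V$.

Suppose that $\min_V\Psi_t=0$ for a first time $t$. At a minimum point let $\xi=(Y-Y_t)/|Y-Y_t|$. There $V$ is tangent to the level set of $\Psi_t$, so (2.1) gives
$$0\le\mathcal L\Psi_t=|Y-Y_t|^{-1}-k+\xi_z.$$
Hence $\xi_z\ge1-2/t$. Also $\partial_tg_t\le t^{-2}\frac{\pi}{2k}\cot\frac{\pi}{2t}\le2/t$. Therefore
$$\partial_t\Psi_t\ge(1-\tfrac2t)(1+\tfrac9t)-1-\tfrac2t>0,$$
which is impossible at a first contact. So $|Y-Y_t|>t$ on $V$ for all $t\ge4$. Choosing $t=4+|Y|^2$ gives $z>-1-9\log(4+|Y|^2)$ on $V$.

**Step 2.** Let $u=z+\log\cos x$. The formulas for $\Delta x$ and $\Delta z$ give
$$\operatorname{div}(\cos x\,\nabla u)=-\nu_2^2\cos x\le0.$$
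Fix $c\in\mathbb R$. Test this inequality with $\chi^2(c-u)_+$, where $\chi$ is a cutoff between $|Y|=\rho$ and $|Y|=2\rho$. We obtain
$$\int_{\{u<c,\ |Y|<\rho\}}\cos x\,|\nabla u|^2\le\frac C{\rho^2}\int_{\{|Y|<2\rho\}}(c-u)_+^2\cos x.$$
The last integrand is at most $C_ce^{-z}$ for $z\ge0$, and at most $C_c(1+z^2)$ for $z\le0$. By Step 1 and the area bounds, the right side is $O(\rho^{-1}\log^3\rho)$. So $u$ is locally constant, and $V$ is a union of grim reaper cylinders. The Gaussian area of each tends to $2$ as $\tau\to\infty$, so there is at most one. ∎

## 4. The topology of translators with a large gap

In this section and the next we consider a sequence of surfaces $M$ with $h\to\infty$. We suppress the index and pass to subsequences freely. The *limit of $M$ at $P\in B$* is obtained by translating $P$ to the origin and rotating $e_r$ to $e_1$.

**Proposition 4.1.** *For large $h$, the set $M\cap B$ is a single closed curve $z=f(\theta)$, along which $h/r\to\pi$. The limit of $M$ at any sequence of points of this curve is the grim reaper cylinder. Lemma 2.3 applies to $f$, and $M$ is an annulus.*

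*Proof.* Since $M$ is connected, $M\cap B$ is nonempty, and it is compact. Let $P_*$ be a highest point of it, with height $T$ and radius $R$. Put $\delta=h/R$.

**Claim 1.** *$\delta$ is bounded above.*

Let $T'=\max(T,2h)$. By Lemma 2.3, the set $G=M\cap\{|s-h/2|<h/4\}$ lies in $\{z\le T'+1\}$. So the function
$$\Psi=z+\phi(s),\qquad \phi(s)=8\log\cos\frac{2\pi(s-h/2)}h,$$
attains a maximum on $G$. There $\nabla z=-\phi'\nabla s$. Since $\phi''=-8(2\pi/h)^2-\phi'^2/8$, we get
$$0\ge\mathcal L\Psi\ge\tfrac78-8(2\pi/h)^2W^2+\phi'\mathcal Ls.$$

If $D\Psi\ne0$, write $D\Psi/|D\Psi|=\beta_2e_3-\beta_1e_r$. This vector is normal to $M$, so Lemma 2.1(a) and (2.3) give
$$\phi'\mathcal Ls=-a(\beta_1^2+p\beta_1\beta_2)\ge-\tfrac12a(1+W)\ge-\tfrac34.$$
If $D\Psi=0$, then $r=0$ and $\phi'=-1$, and $\phi'\mathcal Ls\ge-\frac12$.

In both cases $W\ge h/16\pi$ at a point of height at most $T'+1$. Hence $T'=T$ and $R\ge ch$.

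**Claim 2.** *$\delta$ is bounded away from zero.*

Suppose that $\delta\to0$. The integral curves of $\mathbf n$ are the curves on which $m$ and $\theta$ are constant. We call them *fibres*. They define a projection $\Pi:\{0\le s\le h\}\to B$. On every bowl, $e^z\,dA$ equals $d\mu:=dm\,d\theta$.

Let $N$ be the number of points of $M$ on a fibre, and let $K=\{N=0\}\subset B$. Near infinity $N=2$, so $N$ is even almost everywhere. The set $K$ does not meet $\{z\ge T+1\}$, because over that region $M^-$ has degree one modulo $2$. Put $E=\int_Me^z\zeta^2$, which is finite by Lemma 2.3. We will show that $\mu(K)$ is both comparable to $E$ and much smaller than $E$.

*Step 1: an exact identity.* The use of a vertical flux identity to obtain rigidity goes back to Neves and Tian [NT]; see also [GMM]. Here we adapt the vector field to the bowls.

Let $\chi(m)$ be a cutoff between $m_0$ and $2m_0$, with $m_0$ large. By Lemma 2.1(c),
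$$\int_Me^z\big[\chi(1-Q)+m\chi'(1-\nu_t^2)\big]=0.$$
By the area formula and $\int(m\chi)'\,dm=0$,
$$\int_Me^z|\nu_n|\,(m\chi)'=\int_B(N-2)\,d\mu.$$
Subtract, and let $m_0\to\infty$. The terms containing $\chi'$ are bounded by the tail of $E$. Thus
$$\int_Me^z(1-|\nu_n|-Q)=\int_B(2-N)\,d\mu\le2\mu(K). \tag{4.1}$$
Outside a fixed cylinder about the axis, $1-|\nu_n|-Q\ge\zeta^2/4$. The weighted area of $M$ inside that cylinder is at most $Ch^2e^h$. Hence
$$E\le8\mu(K)+Ch^2e^h. \tag{4.2}$$

*Step 2: a lower bound for $E$.* Apply (2.2) to $g=(h/4-|s-h/2|)_+/R$. We have $|\nabla g|\le2\zeta$, and $g\ge\delta/8$ within distance $\delta/16$ of $P_*$. So
$$E\ge c\,\delta^4e^T\ge cR^{-4}e^T.$$
Since $T\ge R^2/3$ and $R>h$, the last term of (4.2) is $o(E)$. Likewise $\mu(\{z\le T-\sqrt R\})\le CRe^{T-\sqrt R}=o(E)$. It therefore suffices to prove that
$$\mu\big(K\cap\{|z-T|\le\sqrt R\}\big)=o(E). \tag{4.3}$$

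*Step 3: the perimeter of $K$.* Let $\chi\ge0$ be supported in a disc of radius $2$ in $B$, centred in the band appearing in (4.3). We claim that
$$\int_{\partial K}\chi\le C\int_M\zeta\,|D(\chi\circ\Pi)|. \tag{4.4}$$

Let $M'\subset M$ consist of the points at which $s$ is largest in their fibre. By analyticity, the critical values of $\Pi|_M$ form, locally, finitely many arcs and points. Each component of their complement either lies in $K$ or is covered by one analytic graph in $M'$. We apply the divergence theorem to $(\chi\circ\Pi)J$ on these graphs.

Consider a tangent vector of $M$ whose projection has components $(\xi_m,\xi_\theta)$. The flux of $J$ across it is at most $e^zW^{-1}$ times the length of its part orthogonal to $\mathbf n$. This bound equals
$$|\xi|_s=\Big(\frac{\xi_m^2}{r^2W^2}+\frac{m^2\xi_\theta^2}{p^2}\Big)^{1/2},$$
and it is attained when $\mathbf n$ is tangent to $M$. Along a fibre, $r$ decreases as $s$ increases. So $|\xi|_s$ increases with $s$.

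Now take a generic point of one of the arcs. If the graphs on its two sides continue each other, their boundary terms cancel. Otherwise the graph with the larger value of $s$, or the only graph present, ends in a fold of $\Pi|_M$. There $\mathbf n$ is tangent to $M$ and points into the graph, so the outward flux is exactly $-|\xi|_s$. This dominates the contribution of the other graph.

Since $\operatorname{div}J\ge0$, we conclude that
$$\int_{M'}\langle J,\nabla(\chi\circ\Pi)\rangle\le-\int_{\partial K}\chi\,|\xi|_0.$$
Finally, $|J|=e^z\zeta/W$, and $e^z/W$ varies by a bounded factor over the disc. This proves (4.4).

*Step 4: the area of $K$.* Let $D_\rho$ denote discs in $B$, and put $e=\int_{M\cap\Pi^{-1}D_2}\zeta^2$. Testing $\operatorname{div}J\ge0$ with $s$ times the square of a cutoff gives $e\le C\delta^2$.

Fix a small $\rho>0$, so that $\delta\ll\rho$. Apply (4.4), the Cauchy–Schwarz inequality and the area bounds, first with an ordinary cutoff and then with a logarithmic one. For $P\in D_{1/2}$ we obtain
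$$\operatorname{Per}(K;D_1)\le Ce^{1/2},\qquad \operatorname{Per}(K;D_\rho(P))\le C\big(e/|\log\rho|\big)^{1/2}.$$
By the relative isoperimetric inequality, either $K$ or its complement has area at most $C\delta^2\ll\rho^2$ in $D_\rho(P)$. The area of $K\cap D_\rho(P)$ is continuous in $P$ and vanishes for high $P$. So the small set is always $K$, and
$$|K\cap D_\rho(P)|\le C\operatorname{Per}(K;D_\rho(P))^2\le C\big(e/|\log\rho|\big)^{1/2}\operatorname{Per}(K;D_\rho(P)).$$
Summing over a cover with bounded overlap gives $|K\cap D_{1/2}|\le Ce\,|\log\rho|^{-1/2}$. Now sum over the band with the weight $e^z$. The left side of (4.3) is at most $CE|\log\rho|^{-1/2}$. Since $\rho$ is arbitrary, (4.3) follows. This contradicts (4.2) and proves the claim.

**Claim 3.** *Limits of $M$ at points of $B$ with $|z-T|\le R$ are admissible, and $\delta\to\pi$.*

Such limits lie in a slab of width $\lim\delta$. Take $\tau=R^{3/2}$, and let $P$ be within bounded distance of the base point. By Lemma 2.3 with $f=T$, at scale $\sqrt\tau=o(R)$ around $P+\tau e_3$ the surface consists of two almost flat sheets. Hence $\Theta(P,\tau)\le2+o(1)$, and monotonicity gives admissibility.

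By Lemma 2.3 again, the limit at $P_*$ satisfies the hypotheses of Proposition 3.2. It is therefore the grim reaper cylinder, and $\delta\to\pi$.

**Claim 4.** *The fold closes up.*

Call a point of $B\cap\{|z-T|\le R\}$ *clear* if its distance from $M$ is at least $7$. The point $8$ units below $P_*$ on its meridian is clear. No point above height $T+1$ is clear, since the fibre through it meets $M$.

Let $\varphi(\theta)$ be the height of the highest clear point on the meridian $\theta$, if there is one. By Proposition 3.3, the limit of $M$ at such points is the grim reaper cylinder $z=7-\log\cos x$. Hence $\varphi(\theta')\ge\varphi(\theta)-o(1)$ whenever $|\theta'-\theta|\le1/R$.

After $O(R)$ such steps we see that $\varphi$ is defined for all $\theta$, and that $\varphi\ge T-o(R)$. By symmetry, $\varphi(\theta')-\varphi(\theta)=o(1)$ for neighbouring meridians. So $M\cap B$ contains a closed curve $z=f(\theta)=\varphi(\theta)+7+o(1)$. At each of its points $M$ converges to the grim reaper cylinder. In particular, the derivatives of $f$ with respect to $R\theta$ tend to zero.

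Suppose that $z-f(\theta)$ has a positive maximum $c$ on $M\cap B$, attained at $P$. Apply Lemma 2.3 to $f+c$, and then Proposition 3.2. The limit at $P$ is a grim reaper cylinder, so the point $8$ units below $P$ is clear. Thus $c\le1+o(1)$. But then $P$ lies on the curve $z=f$, a contradiction.

Hence Lemma 2.3 applies to $f$. It follows that $M\cap\{z\ge f-1\}$ is an annulus that does not reach $z=f-1$. Since $M$ is connected, this annulus is all of $M$. ∎

## 5. Uniqueness of the translating catenoid

### 5.1. The equation near a wide catenoid

By §2.2(b), there is a translating catenoid $\Sigma$ with the same asymptotic bowls as $M$. Proposition 4.1 applies to it as well. Translate vertically so that $\Sigma\cap B$ lies at height $0$, and now let $R$ be the radius of this circle.

Let $\gamma(\sigma)$ be the profile of $\Sigma$, with $\gamma(0)\in B$, and let $\nu$ be its normal, pointing upwards at $\sigma=0$. We use the weighted norms
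$$\|v\|_k=\sup_{P\in\Sigma}e^{2z(P)/3}\|v\|_{C^{k,1/2}(D_1(P))}.$$
For a function $g(\theta)$, let $|g|_*$ be its $C^{0,1/2}$ norm in the variable $R\theta$, and let $|g|_\infty$ be its supremum norm.

Let $\Phi_\lambda$ be the flow of $Z=e_3+e_r/p$. It preserves each bowl and raises heights by $\lambda$. By Proposition 4.1 and Lemma 2.3, the section of $M$ by the half-plane $\theta$ is
$$\sigma\mapsto\Phi_{f(\theta)}\big(\gamma(\sigma)+u(\sigma,\theta)\nu(\sigma)\big),\qquad u(0,\theta)=0,$$
where
$$R^{-2}|f|_\infty+R^{-1}|f'|_\infty+R^{-2}|f''|_*+\|u\|_2\to0. \tag{5.1}$$
Here $f=o(R^2)$ because $h/r\to\pi$ along the folds of both surfaces. The estimate for $u$ follows from smooth convergence on bounded ranges of $\sigma$. On the rest of $\Sigma$ it follows from the decay rate $3/4>2/3$.

Let $\mathcal H(f,u)$ be the normal component of $\vec H-e_3$ for such a surface. It is a smooth function of $\sigma$ and of
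$$f/R^2,\quad f'/R,\quad f''/R^2,\quad u,\quad\nabla u,\quad\nabla^2u. \tag{5.2}$$
Its derivatives are bounded independently of $R$. Indeed, $\Phi_\lambda$ is a vertical translation composed with the radial map $r\mapsto b^{-1}(b(r)+\lambda)$. The derivative of this map is close to $(1+2\lambda/r^2)^{-1/2}$.

The bowls are translators and are preserved by $\Phi_\lambda$. So $\mathcal H(f,0)$ and its derivatives in the first three variables are $O(e^{-3z/4})$. The same bound holds for $\psi=\langle Z,\nu\rangle$.

By Taylor's formula, $\mathcal H=0$ becomes
$$Lw+R^{-2}q(\sigma)f'^2+\mathcal R=0,\qquad w=u+f\psi. \tag{5.3}$$
Here $\mathcal R$ collects all terms of order at least two in (5.2), except the multiple of $(f'/R)^2$.

As $R\to\infty$, the profile converges to $z=-\log\cos x$, and
$$\psi\to\cos x,\qquad R^2L\psi\to2\cos^3x,\qquad q\to\cos x\sin^2x. \tag{5.4}$$
To check the last two limits, observe that $\Phi_\lambda$ compresses the profile horizontally by the factor $1-\lambda/R^2$, to first order. For the graph $z=-\log\cos((1+\epsilon)x)$ one finds $\mathcal H=2\epsilon\cos^3x+O(\epsilon^2)$. For the graph $z=-\log\cos x+\epsilon y$ one finds $\mathcal H=\epsilon^2\cos x\sin^2x+O(\epsilon^4)$.

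Consider the measure $d\varpi=e^zr\,d\sigma/(\pi R)$ on the profile. It converges to $\sec^2x\,dx/\pi$. Integration by parts gives, for any $w=u+f\psi$,
$$R^2\int(Lw)\psi\,d\varpi=(c_1f+\bar u)''+c_2f+O(\|u\|_2). \tag{5.5}$$
Here $\bar u=\int u\psi(R/r)^2d\varpi=O(\|u\|_2)$. By (5.4), the constants $c_1$ and $c_2$ tend to $1$, and $\int q\psi\,d\varpi\to\frac12$.

**Lemma 5.1.** *If $w=u+f\psi$ with $\|u\|_2<\infty$ and $u(0,\cdot)=0$, then for large $R$*
$$R^2\|u\|_2+|f''|_*\le C\big(R^2\|Lw\|_0+|f|_\infty\big).$$

*Proof.* Put $y=R\theta$ and $k=f_{yy}$. Then
$$Lu+(R/r)^2\psi k=g:=Lw-fL\psi.$$
It suffices to show that $\|u\|_2+|k|_*\le C\|g\|_0$.

Apply Schauder estimates near $\sigma=0$ to $u+(f-l)\psi$, where $l$ is a local affine approximation of $f$. They bound $|k|_*$ by $\|g\|_0$, $|k|_\infty$ and $\sup|u|$. For a fixed large $\sigma_0$, we have $Le^{-2z/3}\le-\frac19e^{-2z/3}$ on $|\sigma|\ge\sigma_0$. The maximum principle, with small multiples of $e^{-z/2}$ controlling infinity, and Schauder estimates therefore give
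$$\|u\|_2+|k|_*\le C\Big(\|g\|_0+|k|_\infty+\sup_{|\sigma|\le\sigma_0}|u|\Big).$$

If the lemma fails, we normalize, rotate, and subtract an affine function from $f$. In the limit we get a nonzero pair $(u,f_{yy})$ on the grim reaper cylinder. It satisfies $L(u+f\cos x)=0$ and $u(0,y)=0$, and $|u|+|\nabla u|\le C\cos^{2/3}x$.

The function $F=f+u/\cos x$ solves
$$(\cos^2x\,F_x)_x+F_{yy}=0.$$
Integration in $x$ shows that $\int F\,dx$ is affine in $y$. After subtracting an affine function, we may thus assume that $|F|\le C\cos^{-1/3}x$. Multiply the equation by $\chi(y/\rho)^2F$, where $\chi$ is a cutoff, and integrate. The boundary terms at $x=\pm\pi/2$ vanish, and
$$\int_{|y|<\rho}(\cos^2x\,F_x^2+F_y^2)\le C/\rho.$$
So $F$ is constant. Then $u=0$ and $f_{yy}=0$, a contradiction. ∎

### 5.2. The uniqueness theorem

**Theorem A.** *A connected, properly embedded translator with exactly two ends, both paraboloidal, and with sufficiently large gap is a translating catenoid.*

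*Proof.* It suffices to show that $M=\Sigma$ for all large members of our sequence.

**Step 1.** *The quantity $\eta=|f|_\infty+|f'|_\infty^2$ tends to zero.*

By (5.1), every term of $\mathcal R$ contains a factor tending to zero. More precisely,
$$R^2\|\mathcal R\|_0=o\big(R^2\|u\|_2+|f''|_*+\eta\big).$$
Lemma 5.1 and (5.3) give $R^2\|u\|_2+|f''|_*\le C\eta$. Then (5.5) gives
$$(f+\bar u)''+\tfrac12f'^2+f=o(\eta),\qquad \bar u=O(\eta/R^2)=o(1). \tag{5.6}$$

Suppose that $\eta\to\infty$. The oscillation of $f$ is $O(\sqrt\eta)$, so $f/\eta$ tends uniformly to a constant $c$. Rescale $\theta$ by $\sqrt\eta$ around any chosen point. Then $f'/\sqrt\eta$ converges locally uniformly to a bounded solution $v$, defined on $\mathbb R$, of
$$v'+\tfrac12v^2+c=0.$$
Boundedness forces $c\le0$. Rescaling around a maximum of $f$ gives $c\ge0$. So $c=0$, and hence $|f'|^2_\infty/\eta\to1$. Rescaling around a maximum of $|f'|$ now gives a nonzero bounded solution of $v'=-v^2/2$ on $\mathbb R$. There is none.

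Thus $\eta$ is bounded, and $f$ converges in $C^1$ to a $2\pi$-periodic solution of (1.2). Multiplying (1.2) by $f''$ and integrating gives $\int f''^2=\int f'^2$. By the equality case of Wirtinger's inequality, $f''+f$ is constant. Then $f'^2$ is constant by (1.2), so the limit is zero.

**Step 2.** *The second-order term.*

Define $[w]=|f|_\infty+|f''|_*+R^2\|u\|_2$. By Step 1, $\varepsilon=[w]\to0$.

If $f$ is orthogonal to $\cos\theta$ and $\sin\theta$, then any $w=u+f\psi$ as in Lemma 5.1 satisfies
$$[w]\le CR^2\|Lw\|_0. \tag{5.7}$$
Otherwise, Lemma 5.1 and (5.5) would produce a nonzero solution of $f''+f=0$ orthogonal to both functions.

Let $\kappa=\psi(0)e^{-z}R/r$, which converges to $\cos x$. By Lemma 2.2, $w_1=\kappa\cos\theta$ satisfies $Lw_1=0$ exactly. It corresponds to $f_1=\cos\theta$ and $u_1=(\kappa-\psi)\cos\theta$, and $[w_1]\le C$ by Lemma 5.1.

Rotate $M$ so that the first harmonic of $f$ is $\beta\cos\theta$ with $\beta\ge0$. Write $w=\beta w_1+\tilde w$ and $f=\beta\cos\theta+\tilde f$. In (5.2), the variable $f'/R$ is $O(\varepsilon/R)$ and all the others are $O(\varepsilon/R^2)$. Consequently
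$$R^2\mathcal R=R^{-1}\big(\mathcal B(w)+O(\varepsilon^3)\big)\quad\text{in the norm }\|\cdot\|_0, \tag{5.8}$$
where $\mathcal B$ is a uniformly bounded quadratic map commuting with rotations.

By (5.3) and (5.7), $[\tilde w]\le C\varepsilon^2$. Hence $\varepsilon\le C\beta$. If $\beta=0$, then $M=\Sigma$.

Suppose that $\beta>0$ along a subsequence. By (5.3) and (5.5), $\tilde f/\beta^2$ converges in $C^1$ to the solution of $g''+g=-\frac12\sin^2\theta$ that has no first harmonic, namely
$$g=-\tfrac14-\tfrac1{12}\cos2\theta.$$

**Step 3.** *The third-order obstruction.*

Multiply (5.3) by $R^2w_1$ and integrate against $d\varpi\,d\theta$. The term $Lw$ drops out, because $Lw_1=0$ and $e^z|w||w_1|$ decays exponentially.

The function $\mathcal B(w_1)$ contains only the Fourier modes $0$ and $2$, so it is orthogonal to $w_1$. By (5.8), the contribution of $\mathcal R$ is therefore $O(\beta^3/R)$. Since $\int q\kappa\,d\varpi\to\frac12$, we obtain
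$$\int_0^{2\pi}f'^2\cos\theta\,d\theta=o(\beta^3).$$
On the other hand, $f'=-\beta\sin\theta+\frac16\beta^2\sin2\theta+o(\beta^2)$. This gives
$$\int_0^{2\pi}f'^2\cos\theta\,d\theta=-\frac\pi6\beta^3+o(\beta^3).$$
The contradiction proves the theorem. ∎

## 6. Immersed translators with two ends

**Theorem B.** *Every translating catenoid $\Sigma$ belongs to a smooth family $\Sigma_t$ of properly immersed translating annuli with two embedded paraboloidal ends, such that $\Sigma_t$ is not a surface of revolution for small $t\ne0$.*

*Proof.* Let $X_k$ be the space of functions on $\Sigma$ with $\|\cdot\|_k<\infty$. The function $e^{-2z/3}$ is a strict supersolution of $L$ outside a compact set. So $L:X_2\to X_0$ becomes invertible after subtracting a suitable compactly supported potential, and $L$ is Fredholm of index zero. By Green's formula, its range is the orthogonal complement of its kernel with respect to $e^z\,dA$.

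Let $\kappa=e^{-z}/r$. Suppose that $\kappa F(\sigma)\cos k\theta$ lies in the kernel, with $k\ge1$. By Lemma 2.2,
$$\int e^zr\kappa^2\big(\dot F^2+(k^2-1)F^2/r^2\big)\,d\sigma=0.$$
Hence $k=1$ and $F$ is constant. The same holds with $\sin k\theta$. The rotationally invariant part of the kernel has dimension at most one, because the solution $\nu_3$ is not in $X_2$.

Let $\chi$ be a rotationally invariant cutoff, equal to $1$ on the inner end and to $0$ on the outer end. For small $v\in\mathbb R^3$ and $u\in X_2$, consider the immersion $P\mapsto P+\chi v+u\nu$. The normal component of $\vec H-e_3$ defines a smooth map into $X_0$. Its derivative at zero is
$$(v,u)\mapsto Lu+L(\chi\langle v,\nu\rangle).$$

Take a nonzero kernel element of $L$ in one Fourier mode, and the component $\nu_i$ with the same angular dependence. By Green's formula, the pairing of this element with $L(\chi\nu_i)$ is a nonzero multiple of the weighted Wronskian of their profiles. The Wronskian does not vanish, because $\nu_i\notin X_2$. Different modes are orthogonal. So the derivative is surjective.

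By the implicit function theorem, there is a curve of solutions tangent to $(0,\kappa\cos\theta)$. These are properly immersed annuli $\Sigma_t$ with embedded paraboloidal ends, and their outer end has the same asymptotic bowl as that of $\Sigma$. The only possible axis of revolution is therefore the $z$-axis. But on compact sets $\Sigma_t$ is the normal graph of $t\kappa\cos\theta+o(t)$, which is not rotationally invariant for small $t\ne0$. ∎

**Remark 6.1.** If the gap of $\Sigma$ exceeds $h_0$, Theorem A shows that the surfaces $\Sigma_t$ are not embedded for small $t\neq0$. So embeddedness cannot be dropped from Theorem A.
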